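\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{thmA}{\bf Theorem A}
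\newtheorem*{thmB}{\bf Theorem B}
\newtheorem*{dfn*}{\bf Definition}

\title[Slope of the reduced J-functional]
{A direct proof of the slope formula for the reduced J-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hisamoto's formula for the slope of the reduced
J-functional along a torus-equivariant test configuration.
The J-functional of the translated ray is computed up to an error bounded
independently of the time and of the element of the torus.
The infimum over the torus can therefore be taken before the limit, and no
compactness or properness argument is needed.
As a by-product, the formula holds with a bounded error term.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Yau-Tian-Donaldson problem asks for an algebraic criterion for a polarized
manifold $(X,L)$ to carry a K\"ahler metric of constant scalar curvature.
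Its uniform version compares two inequalities.
One is coercivity, which bounds the K-energy from below by Aubin's J-functional.
The other is uniform K-stability (\cite{Sze06}, \cite{Der16}, \cite{BHJ17}), the
corresponding inequality for test configurations.
By \cite{BHJ19}, one passes from the first to the second by taking slopes along rays.

In the presence of automorphisms both sides have to be reduced by a group action.
Let $T\subseteq\Aut(X,L)$ be a complex torus and $N=\Hom(\C^*,T)$.
We write $\phi_g$ for the pull-back of a fiber metric $\phi$ by $g\in T$, and
$(\cX_\mu,\cL_\mu)$ for the twist of a $T$-equivariant test configuration by $\mu$.

\begin{dfn*}[\cite{His16}]
The reduced J-functional and its non-Archimedean version are
\begin{equation*}
J_T(\phi):=\inf_{g\in T}J(\phi_g),\qquad
J_T^\NA(\cX,\cL):=\inf_{\mu\in N_\Q}J^\NA(\cX_\mu,\cL_\mu).
\end{equation*}
\end{dfn*}

A fiber metric $\Phi$ on $\cL$ determines a ray $\phi^t$ of fiber metrics on $L$.
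We allow every locally bounded $\Phi$ for which each $\phi^t$ is
plurisubharmonic, and call such $\Phi$ \emph{admissible}.
This includes smooth rays of K\"ahler metrics and weak geodesic rays.
No invariance of $\Phi$ is required.
The main theorem of Hisamoto \cite[Theorem B]{His16} is the following.

\begin{thmA}
Let $(\cX,\cL)$ be a $T$-equivariant test configuration of a polarized manifold
$(X,L)$. The ray of any admissible metric on $\cL$ satisfies
\begin{equation*}
\lim_{t\to\infty}\frac{J_T(\phi^t)}{t}=J_T^\NA(\cX,\cL).
\end{equation*}
\end{thmA}

The difficulty is to exchange the limit with the infimum, since the best $g$
moves with $t$.
The original proof follows the minimizers $g_t$.
It obtains the existence of the limit from Kiselman's minimum principle, and the
properness of $J$ along $T$ from functions with log-norm singularities.
The quasi-triangle inequality for the $I$-functional then bounds
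$t^{-1}\log\abs{g_t}$, and a convergent subsequence is extracted.
C.~Li's proof \cite[Theorem 3.14]{Li22} also passes to a limit of minimizers.
Dervan and Reboulet \cite[Section 4]{DR24} obtain a version for arcs from Paul's
theorem \cite{Paul12} together with the properness of $J$ along $T$.
Boucksom and Jonsson \cite{BJ25} prove an analogous formula for the $d_1$-distance
to an orbit, in the framework of Busemann convex spaces.
Their formula applies to all finite energy geodesic rays, which we do not treat.

We do not look for minimizers. Instead we compute $J(\phi^t_g)$ for all $t$ and
$g$ at once. Let $\log\abs{\,\cdot\,}\colon T\to N_\R$ be the quotient by the
maximal compact subgroup.

\begin{thmB}
In the situation of Theorem A there is a constant $C$ such that, for all $t>0$
and all $g\in T$,
\begin{equation*}
\abs{J(\phi^t_g)-t\,J^\NA(\cX_\mu,\cL_\mu)}\leq C,
\qquad\text{where }\mu=-t^{-1}\log\abs{g}.
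\end{equation*}
In particular $\abs{J_T(\phi^t)-t\,J_T^\NA(\cX,\cL)}\leq C$ for all $t>0$.
\end{thmB}

The functional $J$ is the difference of two terms, and each has its own reason
for being uniform in $g$.
The first is the mean value of $\phi^t_g$.
Since $T$ preserves the fibers of $\cX$, a single comparison of $\Phi$ with finitely
many eigensections over the unit disk serves for every $g$, and it shows that the
mean value is governed by the largest weight.
The second is the Aubin-Mabuchi energy, which $g$ changes exactly by a character.

The ingredients are classical.
Describing a ray by eigensections is standard since \cite{PS07}, and the character
defined by the Aubin-Mabuchi energy goes back to Futaki and Mabuchi.
The closest precedent for Theorem B is Paul's description \cite{Paul12} of $J$ on
Fubini-Study metrics as a difference of two log-norms, combined with the remark in
\cite[Subsection 2.2]{His16} that the asymptotics of a log-norm are uniform
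over a fixed torus.
There the remark is applied to $T$ acting on one metric, in order to get properness.
Our observation is that such uniformity holds for $\C^*\times T$ acting on the whole
configuration, that it can be seen directly without Chow forms, and that it already
gives the theorem.

Section 1 fixes the notation and, to keep the paper self-contained, reproves the known
slope formula for the Aubin-Mabuchi energy, in which no torus appears.
Section 2 proves Theorems A and B.
Section 3 records two consequences.

\section{Preliminary material}

Let $(X,L)$ be a complex polarized manifold of dimension $n$, and put $V=L^n$.
Our normalizations are those of \cite{BHJ19}; in particular
$dd^c\log\abs{z}=\delta_0$ on $\C$.

\subsection{Energy functionals}

Let $L^\times$ be the complement of the zero section in the dual of $L$.
A section $s$ of $kL$ is a function on $L^\times$, homogeneous of degree $k$.
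A fiber metric is a function $\phi$ on $L^\times$ with
$\phi(cv)=\phi(v)+\log\abs{c}$, so that the length of $s$ is $\abs{s}e^{-k\phi}$.
The difference of two metrics is a function on $X$, and pull-back is composition:
$\phi_g=\phi\circ g$.
We write $\omega_\phi=dd^c\phi$ for the curvature and $\cH$ for the set of smooth
metrics with $\omega_\phi>0$.

Fix $\psi\in\cH$. On smooth metrics, and on bounded plurisubharmonic (psh) ones,
the Aubin-Mabuchi energy is determined by $E(\psi)=0$ and the cocycle formula
\begin{equation}\label{cocycle}
E(\phi)-E(\phi')=\frac{1}{(n+1)V}\sum_{j=0}^n
\int_X(\phi-\phi')\,\omega_\phi^j\wedge\omega_{\phi'}^{n-j};
\end{equation}
see \cite{BBGZ13}. For psh metrics each measure on the right is positive of mass
$V$, so that
\begin{equation}\label{lipschitz}
\abs{E(\phi)-E(\phi')}\leq\sup_X\abs{\phi-\phi'}.
\end{equation}
Aubin's functional is
\begin{equation}\label{J}
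J(\phi)=\frac1V\int_X(\phi-\psi)\,\omega_\psi^n-E(\phi).
\end{equation}

\subsection{Test configurations and their rays}

A test configuration consists of a normal variety $\cX$, a flat projective morphism
$\pi\colon\cX\to\C$, a relatively ample $\Q$-line bundle $\cL$, a $\C^*$-action
$\lambda$ on $(\cX,\cL)$ covering multiplication on $\C$, and an identification
$(\cX_1,\cL_1)=(X,L)$.
Replacing the bundles and the metrics by their $r$-th multiples multiplies $E$, $J$
and their non-Archimedean versions by $r$.
So we may and do assume that $\cL$ is a relatively very ample line bundle, and that
\begin{equation*}
R=\bigoplus_{k\geq0}R_k,\qquad R_k:=H^0(\cX,k\cL),
\end{equation*}
is generated by $R_1$ over $\C[\pi]$.
By Serre vanishing, $H^0(\cX_0,k\cL_0)=R_k/\pi R_k$ for large $k$.
Automorphisms act on sections by $(h\cdot\sigma)(v)=\sigma(h^{-1}v)$.
Thus the function $\pi$ has weight $-1$ for $\lambda$.

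The action identifies $(\cX,\cL)$ over $\C^*$ with $(X,L)\times\C^*$.
Extending this product over $\infty$ gives the compactification
$(\overline\cX,\overline\cL)\to\P^1$.
The non-Archimedean Aubin-Mabuchi energy has two expressions, which agree by the
Riemann-Roch theorem \cite[Subsection 7.2]{BHJ17}:
\begin{equation}\label{ENA}
E^\NA(\cX,\cL)=\frac{\overline\cL^{\,n+1}}{(n+1)V}
=\lim_{k\to\infty}\frac1k\big(\text{mean weight of $\lambda$ on }
H^0(\cX_0,k\cL_0)\big).
\end{equation}

\begin{dfn}
Let $\Delta$ be the closed unit disk and $\Phi$ a fiber metric on $\cL$ over
$\Delta\setminus\{0\}$. Its ray is $\phi^t:=\Phi\circ\lambda(e^{-t})$, $t\geq0$,
regarded as a family of metrics on $L$.
We call $\Phi$ admissible if every $\phi^t$ is psh, and $\Phi$ differs by a bounded
function from a continuous metric defined over all of $\Delta$.
\end{dfn}

Values on the central fiber play no role here.
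So the definition also covers metrics given on a pull-back of $(\cX,\cL)$, and hence
on semiample configurations.
For the boundedness of the weak geodesic, see \cite{Berm16}.

The next lemma is well known (\cite{PRS08}, \cite{BHJ19}).
The proof is the usual integration over $\overline\cX$, as in \cite{DRo17} and
\cite{SD18}.

\begin{lem}\label{slopeE}
If $\Phi$ is admissible, then $E(\phi^t)-tE^\NA(\cX,\cL)$ is bounded for $t\geq0$.
\end{lem}

\begin{proof}
By \eqref{lipschitz} it suffices to treat one admissible metric.
Start with an $\bS^1$-invariant Fubini-Study metric on $\cL$.
Using a cut-off function of $\abs{\pi}$, glue it over $1\leq\abs{\pi}\leq2$ to the
product metric defined by $\psi$.
This gives a smooth $\bS^1$-invariant metric $\Phi$ on $\overline\cL$.
Its ray is defined for all real $t$ and equals $\psi$ for $t\leq-\log2$.
The form
\begin{equation*}
\Theta:=\frac{(dd^c\Phi)^{n+1}}{(n+1)V}
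\end{equation*}
vanishes where $\abs{\pi}>2$, and its integral is $E^\NA(\cX,\cL)$.
The fiber integration formula \cite[Subsections 1.3, 1.4]{BHJ19} reads
$dd^c_\tau E(\phi^{-\log\abs{\tau}})=\pi_*\Theta$ on $\C^*$.
In other words, $\frac{d^2}{dt^2}E(\phi^t)\,dt$ is the image of $\Theta$ under
$-\log\abs{\pi}$. Integrating twice from $t=-\infty$ gives
\begin{equation*}
E(\phi^t)=\int_\cX\max\{t+\log\abs{\pi},0\}\,\Theta
=tE^\NA(\cX,\cL)+\int_\cX\max\{\log\abs{\pi},-t\}\,\Theta .
\end{equation*}
For $t\geq0$ the last integrand is dominated by $\abs{\log\abs{\pi}}$.
This is integrable against $\abs{\Theta}$, as one sees on a resolution of $\cX$.
\end{proof}

\section{Uniform estimate for the J-functional}

From now on $(\cX,\cL)$ is $T$-equivariant: the action of $T$ on $(X,L)$ extends to
$(\cX,\cL)$, commutes with $\lambda$ and preserves $\pi$.
The map $\log\abs{\,\cdot\,}\colon T\to N_\R$ is characterized by
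$\langle\chi,\log\abs{g}\rangle=\log\abs{\chi(g)}$ for all characters $\chi$ of $T$.
It is a surjective homomorphism with compact kernel.

\subsection{Twisted weights}

For $\mu\in N$, the twist $(\cX_\mu,\cL_\mu)$ is the same family with the action
$\tau\mapsto\lambda(\tau)\mu(\tau)$.
An eigenvector of $\C^*\times T$ of weight $(a,\chi)$ has weight
$a+\langle\chi,\mu\rangle$ for the new action.
This number makes sense for all $\mu\in N_\R$, and we call it the
\emph{$\mu$-weight}.
Let $w^{(k)}(\mu)$ be the largest and $e^{(k)}(\mu)$ the mean of the $\mu$-weights on
$H^0(\cX_0,k\cL_0)$. As in \cite{BHJ17} and \cite{His16}, one sets
\begin{equation}\label{JNA}
J^\NA(\cX_\mu,\cL_\mu):=\lim_{k\to\infty}\frac{w^{(k)}(\mu)-e^{(k)}(\mu)}{k}\geq0 .
\end{equation}

Choose nonzero eigensections $\sigma_1,\dots,\sigma_m$ of $\C^*\times T$ which
generate $R_1$ as a $\C[\pi]$-module. They have no common zero.
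Their restrictions $s_i:=\sigma_i|_X$ are nonzero, because the $\lambda$-orbit of $X$
is dense in $\cX$.
Let $(a_i,\chi_i)$ be the weight of $\sigma_i$ and put
\begin{equation*}
w_i(\mu):=a_i+\langle\chi_i,\mu\rangle,\qquad w(\mu):=\max_iw_i(\mu).
\end{equation*}

\begin{lem}\label{weights}
For all $\mu\in N_\R$ we have $J^\NA(\cX_\mu,\cL_\mu)=w(\mu)-e(\mu)$, where $e$ is an
affine function on $N_\R$ with $e(\mu)=E^\NA(\cX_\mu,\cL_\mu)$ for $\mu\in N$.
\end{lem}

\begin{proof}
The functions $e^{(k)}/k$ are affine, and by \eqref{ENA} they converge on $N$ to
$E^\NA(\cX_\mu,\cL_\mu)$. Hence they converge on $N_\R$ to an affine function $e$.

The space $R_k$ is spanned by the monomials $\pi^p\sigma_{i_1}\cdots\sigma_{i_k}$.
So the $\mu$-weights are at most $kw(\mu)$ on $R_k$, and at most $kw(\mu)-1$ on
$\pi R_k$. If $w_j(\mu)=w(\mu)$, then $\sigma_j^k\neq0$ has $\mu$-weight $kw(\mu)$
and therefore survives in $R_k/\pi R_k$. Thus $w^{(k)}(\mu)=kw(\mu)$ for large $k$.
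\end{proof}

In particular \eqref{JNA} is continuous in $\mu$, so the infimum defining $J_T^\NA$
may be taken over $N_\R$.

\subsection{Proof of Theorems A and B}

Let $t>0$, $g\in T$ and $\mu=-t^{-1}\log\abs{g}$.
We compare the two terms of \eqref{J} with the two terms of Lemma \ref{weights}.

\medskip
\noindent\emph{The mean value.}
Since $\Phi$ is admissible and the $\sigma_i$ have no common zero, there is a
constant $C_0$ with
\begin{equation*}
\big\lvert\Phi-\max_i\log\abs{\sigma_i}\big\rvert\leq C_0
\qquad\text{over }\Delta\setminus\{0\}.
\end{equation*}
For $v\in L^\times$, the point $\lambda(e^{-t})gv$ lies over $e^{-t}\in\Delta$,
whatever $g$ is. At this point $\Phi$ takes the value $\phi^t_g(v)$, and $\sigma_i$
takes the value $e^{ta_i}\chi_i(g)^{-1}s_i(v)$, of modulus
$e^{tw_i(\mu)}\abs{s_i(v)}$. Hence
\begin{equation*}
\big\lvert\phi^t_g-\psi-\max_i\{tw_i(\mu)+u_i\}\big\rvert\leq C_0,
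\qquad u_i:=\log\abs{s_i}-\psi .
\end{equation*}
The maximum differs from $tw(\mu)$ by at most $\max_i\abs{u_i}$, and each $u_i$ is
integrable on $X$ because $s_i\neq0$. Therefore
\begin{equation}\label{first}
\abs{\frac1V\int_X(\phi^t_g-\psi)\,\omega_\psi^n-tw(\mu)}
\leq C_0+\frac1V\int_X\max_i\abs{u_i}\,\omega_\psi^n=:C_1 .
\end{equation}

\medskip
\noindent\emph{The energy.}
The right-hand side of \eqref{cocycle} is unchanged when both metrics are pulled back
by $g$. Taking $\phi'=\psi$ we get
\begin{equation*}
E(\phi_g)=E(\phi)+E(\psi_g).
\end{equation*}
With $\phi=\psi_h$, $h\in T$, this shows that $g\mapsto E(\psi_g)$ is a continuous
homomorphism $T\to\R$. It vanishes on the maximal compact subgroup, so it equals
$-\ell(\log\abs{g})$ for a linear form $\ell$ on $N_\R$. Thus
\begin{equation}\label{character}
E(\phi^t_g)=E(\phi^t)+t\ell(\mu).
\end{equation}
To identify $\ell$, let $\nu\in N$. The metric $\Phi$ is also admissible for
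$(\cX_\nu,\cL_\nu)$, with ray $\phi^t_{\nu(e^{-t})}$, and \eqref{character} gives
$E(\phi^t_{\nu(e^{-t})})=E(\phi^t)+t\ell(\nu)$.
Comparing slopes by Lemma \ref{slopeE}, we find $e(\nu)=e(0)+\ell(\nu)$.
Both sides are affine, so this holds on all of $N_\R$.
Now \eqref{character}, and Lemma \ref{slopeE} for the untwisted configuration, give
\begin{equation}\label{second}
\abs{E(\phi^t_g)-te(\mu)}=\abs{E(\phi^t)-tE^\NA(\cX,\cL)}\leq C_2 .
\end{equation}

\medskip
\noindent\emph{Conclusion.}
The constants $C_1$ and $C_2$ depend neither on $t$ nor on $g$.
By \eqref{first}, \eqref{second} and Lemma \ref{weights},
\begin{equation*}
\abs{J(\phi^t_g)-tJ^\NA(\cX_\mu,\cL_\mu)}\leq C_1+C_2 .
\end{equation*}
Fix $t>0$. As $g$ runs through $T$, the vector $\mu$ runs through all of $N_\R$.
Taking infima gives
\begin{equation*}
\abs{J_T(\phi^t)-tJ_T^\NA(\cX,\cL)}\leq C_1+C_2 .
\end{equation*}
This is Theorem B. Dividing by $t$ gives Theorem A. \qed

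\begin{rem}
Both theorems also hold for a smooth metric $\Phi$ with no curvature assumption.
Positivity was used only through \eqref{lipschitz}, in the first line of the proof of
Lemma \ref{slopeE}. If $\Phi$ and $\Phi'$ are smooth, then over $\Delta$ the forms
$\pm dd^c\Phi$ and $\pm dd^c\Phi'$ are bounded by a K\"ahler form $\Omega$ on $\cX$.
By \eqref{cocycle}, the energies of the two rays differ by at most a constant times
$\int_{\cX_\tau}\Omega^n$, $\tau=e^{-t}$, and this volume does not depend on $\tau$.
\end{rem}

\section{Remarks about optimal twists and coercivity}

It was noted in \cite{His16} that the infimum defining $J_T^\NA$ is attained at a
rational point. Theorem B shows that the same twist is almost optimal for the metrics
at every time.

\begin{cor}
In the situation of Theorem A there is $\mu\in N_\Q$ such that
$J(\phi^t_{g})\leq J_T(\phi^t)+2C$ whenever $t>0$ and $\log\abs{g}=-t\mu$.
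Here $C$ is the constant of Theorem B.
\end{cor}

\begin{proof}
By \eqref{ENA}, the function $e$ takes rational values on $N$.
So $w-e$ is a maximum of finitely many rational affine functions.
Being nonnegative, it attains its minimum at some $\mu\in N_\Q$.
Now apply the two inequalities of Theorem B.
\end{proof}

Finally we recall how Theorem A yields stability.
Let $M$ be the K-energy and $M^\NA$ its non-Archimedean version.
We use \cite[Theorem A]{BHJ19}: along the ray of a smooth, strictly positive,
$\bS^1$-invariant metric on $\cL$ one has $M(\phi^t)/t\to M^\NA(\cX,\cL)$.
When $T$ is the connected center of $G$, the following is \cite[Theorem C]{His16}.

\begin{cor}
Let $G=K^\C\subseteq\Aut(X,L)$ be reductive, with $K$ compact, and let
$T\subseteq G$ be a torus.
Suppose that $M\geq\e J_T-A$ on the $K$-invariant metrics in $\cH$, for some constants
$\e,A>0$. Then $M^\NA(\cX,\cL)\geq\e J_T^\NA(\cX,\cL)$ for every $G$-equivariant test
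configuration.
\end{cor}

\begin{proof}
Take a finite-dimensional $\C^*\times G$-stable subspace which generates $R_1$, and a
basis $(f_i)$ of it which is orthonormal for an $\bS^1\times K$-invariant inner
product. The metric $\Phi=\frac12\log\sum_i\abs{f_i}^2+\abs{\pi}^2$ is smooth,
strictly positive and $\bS^1\times K$-invariant.
Hence $M(\phi^t)\geq\e J_T(\phi^t)-A$ along its ray.
Divide by $t$ and let $t\to\infty$.
\end{proof}

\end{document}
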